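\documentclass[a4paper,leqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\inj}{inj}
\def\de{\Delta}
\def\vp{\varphi}
\def\ep{\varepsilon}

\begin{document}
\title{\bf Which asymptotic Teichm\"uller spaces\\ have a unique geodesic?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Yao proved that infinitely many geodesics join the basepoint of the universal asymptotic Teichm\"uller space to each non-substantial point. We settle the uniqueness problem on every hyperbolic Riemann surface $S$. Two distinct points of $AT(S)$ are joined by one geodesic or by at least a continuum of them, according to whether the initial direction is an extreme point of the unit tangent ball. The first case occurs for some pair if and only if $S$ carries a uniformly recurrent weight. It never occurs when the injectivity radius of $S$ is unbounded, but it does occur for $S=\mathbb C\setminus(\mathbb Z+i\mathbb Z)$.
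\end{abstract}

\section{Introduction}

Let $S$ be a Riemann surface whose universal cover is the unit disk $\de$. Its asymptotic Teichm\"uller space $AT(S)$ is the quotient of the Teichm\"uller space $T(S)$ in which asymptotically conformal deformations are disregarded. The construction is due to Gardiner and Sullivan \cite{GS} for the disk and to Earle, Gardiner and Lakic \cite{EGL,GL} in general. We assume throughout that $S$ has infinite hyperbolic area, since otherwise $AT(S)$ is a point. By a geodesic we mean the image of a compact interval under a distance preserving map.

In $T(S)$, the geodesic from the basepoint to $[\mu]$ is unique exactly when $[\mu]$ has only one extremal representative and that representative has constant modulus \cite{Li,EKK}. The results we know of for $AT(S)$ concern nonuniqueness. Fan \cite{Fan} gave examples. Yao \cite[Theorem 1]{Y1} proved that infinitely many geodesics join the basepoint of $AT(\de)$ to each non-substantial point, that is, to each point whose boundary dilatation is not constant on $\partial\de$. He conjectured the same for all pairs of points of $AT(\de)$, and left general surfaces open. In \cite{Y2} he proved the analogous statement for geodesic disks in $AT(\de)$.

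We decide the question for every $S$. The answer depends on $S$, through a condition from potential theory. Let $\lambda$ be the hyperbolic metric and put
\[
g=\lambda/\min(1,\inj),
\]
where $\inj$ is the injectivity radius. A \emph{weight} is a measurable function $w>0$ such that $w(z)\le Cw(z')$ whenever $d_g(z,z')\le1$. A Lipschitz function $\chi$ is \emph{admissible} for $(x,R)$ if $\chi=1$ on the ball $B_g(x,1)$ and $\chi=0$ off $B_g(x,R)$. Let $\capa_w(x,R)$ be the infimum of the weighted Dirichlet integral $\iint_Sw|\nabla\chi|^2$ over these functions. We call $w$ \emph{uniformly recurrent} if
\[
\lim_{R\to\infty}\ \sup_{x\in S}\frac{\capa_w(x,R)}{w(x)}=0 .
\]

\begin{theorem}\label{T1}
\emph{(1)} If $S$ carries no uniformly recurrent weight, then any two distinct points of $AT(S)$ are joined by at least a continuum of geodesics.

\emph{(2)} If $S$ carries such a weight, then there are two distinct points of $AT(S)$ joined by exactly one geodesic.
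\end{theorem}

The second result treats a given pair of points. Here $AZ(S)$ is the tangent space at the basepoint and $h$ is the boundary dilatation. After a change of basepoint, every pair has the form considered.

\begin{theorem}\label{T2}
Suppose $\|\mu\|_\infty=h([[\mu]])=k\in(0,1)$. If $[[\mu/k]]_{AZ}$ is an extreme point of the closed unit ball of $AZ(S)$, then exactly one geodesic joins $[[0]]$ to $[[\mu]]$. Otherwise at least a continuum of geodesics join them.
\end{theorem}

We record two cases in which the condition of Theorem \ref{T1} is explicit.

\begin{cor}\label{C1}
If the injectivity radius of $S$ is unbounded, then any two distinct points of $AT(S)$ are joined by infinitely many geodesics.
\end{cor}

This covers every bordered surface, and the case $S=\de$ is Yao's conjecture.

\begin{cor}\label{C2}
Let $S$ be a regular cover of a hyperbolic surface of finite area, with infinite deck group $H$. Some two distinct points of $AT(S)$ are joined by a unique geodesic if and only if $H$ is virtually $\mathbb Z$ or $\mathbb Z^2$ and every loop around a puncture has finite order in $H$.
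\end{cor}

The functional $\delta$ used below comes from the work of Reich \cite{Re} and of Bo\v zin, Lakic, Markovi\'c and Mateljevi\'c \cite{BLMM} on unique extremality. The use of geometric limits and Poincar\'e series is modelled on McMullen \cite{Mc}, who related extremality on covers to amenability. For other links between recurrence and quadratic differentials, see \cite{Sa,BDS}.

Section \ref{S2} collects background and describes limits at infinity. Section \ref{S3} proves Theorem \ref{T2}, and Sections \ref{S4} and \ref{S5} prove the two parts of Theorem \ref{T1}. The corollaries and some examples are in Section \ref{S6}. The last section treats the tangent space.

\section{Some preliminaries}\label{S2}

The letters $c,C$ denote positive constants that may change from line to line. We pass to subsequences without comment.

\subsection{Asymptotic Teichm\"uller space and its tangent space}

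We use the notation of \cite{Y1}. Thus $Bel(S)$ is the space of bounded Beltrami differentials, $M(S)$ is its open unit ball, and $f^\mu$ is a quasiconformal map with coefficient $\mu$. The number $h([[\mu]])$ is the infimum of $\|\nu\|_\infty$ over the asymptotic class $[[\mu]]$. Put $K_s=(1+s)/(1-s)$, and let $d_H$ be the distance of the metric $|dz|/(1-|z|^2)$. Then
\[
d_{AT}([[0]],[[\mu]])=d_H(0,h([[\mu]]))=\tfrac12\log H([[\mu]]),\qquad H=K_h .
\]
A quasiconformal map $S\to S'$ induces an isometry $AT(S)\to AT(S')$.

Let $Q(S)$ be the space of integrable holomorphic quadratic differentials. A sequence of unit vectors $\vp_n\in Q(S)$ is \emph{degenerating} if it tends to $0$ locally uniformly. The space $AZ(S)$ is the quotient of $Bel(S)$ by the kernel of the seminorm $\sup\limsup_n\re\iint\mu\vp_n$, the supremum being over degenerating sequences.

Every class in $AT(S)$ has a representative with sup norm $h$, and every class in $AZ(S)$ has one whose sup norm is the norm of the class (\cite{GL}, \cite[Lemma 5.1]{Y1}). So any two points of $AT(S)$ are joined by a geodesic. A change of basepoint also shows that, given $\mu$, every $\tau\in AT(S)$ has a representative $\sigma$ with
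\begin{equation}\label{rep}
d_H(\sigma(z),\mu(z))\le d_{AT}(\tau,[[\mu]])\quad\text{a.e.}
\end{equation}

Write $e_\vp=\bar\vp/|\vp|$ and $D(a,e)=|e-a|^2/(1-|a|^2)$. The asymptotic fundamental inequalities (\cite{EGL}; see \cite[\S3]{Y1}) state that
\begin{align}
1/H([[\nu]])&\le\inf\ \liminf_n\iint D(\nu,e_{\vp_n})|\vp_n|,\label{I}\\
H([[\nu]])&\le\sup\ \limsup_n\iint D(\nu,-e_{\vp_n})|\vp_n|,\label{II}
\end{align}
where $\{\vp_n\}$ ranges over the degenerating sequences. We also use Yao's variation formula \cite[Corollary 3.1]{Y1}:
\begin{equation}\label{var}
d_{AT}([[t\mu]],[[t\nu]])=t\,\|[[\mu-\nu]]_{AZ}\|+o(t),\qquad t\to0_+ .
\end{equation}

\subsection{Thick and thin parts}

Fix a small $\ell_0>0$. A simple closed geodesic $\gamma$ of $S$ is \emph{short} if its length is at most $\ell_0/2$. Its \emph{collar} is the open annulus bounded by the two equidistant curves of length $\ell_0$. A \emph{cusp} is the open region cut off by a horocycle of length $\ell_0$. Collars and cusps are called \emph{cylinders}. They lie a definite distance apart, and their complement $S_0$ is the thick part.

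A cylinder has a conformal coordinate $\xi=t+i\theta$ with $\theta\in\mathbb R/2\pi\mathbb Z$. In a cusp $t>0$. In a collar $0<t<2T$, where $T=T_\gamma\asymp1/\operatorname{length}(\gamma)$. From now on we replace $g$ by the comparable metric equal to $(2\pi/\ell_0)\lambda$ on $S_0$ and to $|d\xi|$ on the cylinders. It has bounded geometry, so mean value and Poincar\'e inequalities hold uniformly on balls of any fixed radius. We have
\begin{equation}\label{lam}
\lambda\asymp g/(1+d_g(\cdot,S_0)).
\end{equation}
We write $|\vp|_g=|\vp|/g^2$, and $d$ for the hyperbolic distance of curvature $-1$.

Uniform recurrence is unaffected when $g$ or $w$ is changed by a bounded factor. Quasiconformally equivalent surfaces are bi-Lipschitz equivalent for $\lambda$ \cite{DE}, hence for $g$. So the existence of a uniformly recurrent weight is a quasiconformal invariant.

\subsection{Limits at infinity}

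For $x\in S$ choose a covering $\de\to S$ with $0\mapsto x$. Let $\Gamma_x$ be its group and $\Theta_x:Q(\de)\to Q(S)$ the Poincar\'e series operator, which is surjective. Suppose that $x_n\to\infty$ in $S$ and that $\Gamma_{x_n}$ converges geometrically to a closed group $G$. By the collar lemma there are two possibilities.

If $d_g(x_n,S_0)$ is bounded, then $G$ is discrete and torsion free. Compact subsets of $X=\de/G$ then embed almost isometrically in $S$. The surface $X$ inherits $g$ and the decomposition above. Its cusps come from cusps of $S$ or from collars with $T\to\infty$.

If $d_g(x_n,S_0)\to\infty$, then $G$ is a one-parameter group. It is hyperbolic if $x_n$ stays at bounded hyperbolic distance from short geodesics, and parabolic otherwise.

Call $\{x_n\}$ \emph{essential} unless $G$ is a parabolic one-parameter group or $X$ is the thrice-punctured sphere. In these two cases no nonzero $G$-invariant holomorphic quadratic differential has bounded hyperbolic norm. For an essential sequence with discrete $G$, put $Q(G)=Q(X)\ne0$. For hyperbolic $G$, let $Q(G)$ be spanned by $dz^2/z^2$ in the half-plane model, and integrate over the quotient by a cyclic subgroup.

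A \emph{limit} of a bounded function or Beltrami differential is a weak$^*$ limit of its lifts. It is $G$-invariant. An invariant Beltrami differential that annihilates $Q(\de)$ also annihilates $Q(G)$.

\begin{lemma}\label{triv}
$[[\eta]]_{AZ}=0$ if and only if every limit of $\eta$ annihilates $Q(\de)$. Limits along inessential sequences always do so.
\end{lemma}
\begin{proof}
Let $\eta_n$ be the lifts. For $F\in Q(\de)$ we have $\iint_\de\eta_nF=\iint_S\eta\,\Theta_{x_n}F$. The sequence $\Theta_{x_n}F$ is bounded and tends to $0$ locally uniformly, which proves necessity.

For $\beta\in Bel(\de)$ put $\psi_\beta(z)=\frac3\pi\iint_\de\overline{\beta(\zeta)}(1-z\bar\zeta)^{-4}$. This construction commutes with automorphisms of $\de$, and $\psi_\beta$ has bounded hyperbolic norm. By the reproducing formula, $\beta-(1-|z|^2)^2\bar\psi_\beta$ annihilates $Q(\de)$. The last assertion follows. If all limits of $\eta$ annihilate $Q(\de)$, then $\psi_{\eta_n}(0)\to0$ along every sequence. So $\eta$ is infinitesimally equivalent to a differential that vanishes at infinity.
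\end{proof}

\begin{lemma}\label{negl}
For a bounded measurable $\rho\ge0$ on $S$, the following are equivalent.

\emph{(1)} $\iint\rho|\vp_n|\to0$ for every degenerating sequence.

\emph{(2)} $[[\eta]]_{AZ}=0$ whenever $|\eta|\le\rho$.

\emph{(3)} Every limit of $\rho$ along an essential sequence is zero.

\noindent We then call $\rho$ \emph{negligible}. Quasiconformal maps preserve this property.
\end{lemma}
\begin{proof}
Clearly (1) implies (2), and (3) implies (2) by Lemma \ref{triv}.

Assume (2). A degenerating sequence has a subsequence carried, up to mass $o(1)$, by disjoint compact sets $E_n$. Taking $\eta=\rho e_{\vp_n}$ on $E_n$, and $0$ elsewhere, proves (1).

For (3), choose $0\ne\psi\in Q(G)$. Restricting $e_\psi$ to the Dirichlet domain of $\Gamma_{x_n}$ at $0$ defines $e_n\in Bel(S)$. The elements of $\Gamma_{x_n}$ that carry a given point into this domain subconverge to elements of $G$. Hence the lifts of $e_n$ tend to $e_\psi$ a.e. Take disjoint hyperbolic balls about the $x_n$ with radii tending to $\infty$. Put $\eta=\rho e_n$ on the $n$th ball and $0$ elsewhere. If $\rho_\infty$ is the limit of $\rho$, then $\eta$ has limit $\rho_\infty e_\psi$. Lemma \ref{triv} gives $\iint\rho_\infty|\psi|=0$.

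Finally, let $f:S\to S'$ be quasiconformal. Its lifts fixing $0$ subconverge to a quasiconformal conjugacy between the limit groups of $\{x_n\}$ and $\{f(x_n)\}$. So essential sequences correspond. Condition (3) says that the lifts of $\rho$ tend to $0$ locally in measure. This is preserved, because normalized $K$-quasiconformal maps are uniformly absolutely continuous with respect to area.
\end{proof}

We also take limits in the metric $g$. For any sequence $x_n$, the spaces $(S,g,x_n)$ subconverge to $S$, to a surface $X$ as above, or to an infinite flat cylinder. A weight is comparable to one with Lipschitz logarithm, so $w/w(x_n)$ has a limit, defined up to a bounded factor.

Call a weighted surface \emph{recurrent} if there are compactly supported functions $\chi$, equal to $1$ on a fixed ball, with $\iint w|\nabla\chi|^2$ arbitrarily small. By the Poincar\'e inequality the choice of ball is immaterial. Transplanting test functions shows that
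\begin{equation}\label{R}
w\text{ is uniformly recurrent}\iff\text{all these weighted limits are recurrent.}
\end{equation}

\section{Unique geodesics and extreme points}\label{S3}

Let $u\in Bel(S)$ with $\|u\|_\infty\le1$. Put
\[
\delta_u(\vp;E)=\iint_E(|\vp|-\re u\vp),\qquad\delta_u(\vp)=\delta_u(\vp;S).
\]
We usually omit the subscript $u$. The integrand is nonnegative and sublinear in $\vp$. A bounded function $\rho\ge0$ is a \emph{slack} if $\iint\rho|\vp_n|\le\delta(\vp_n)+o(1)$ for every degenerating sequence.

\begin{lemma}\label{ext}
The following are equivalent.

\emph{(1)} $[[u]]_{AZ}$ is an extreme point of the closed unit ball.

\emph{(2)} Every slack is negligible.

\emph{(3)} $1-|\nu|$ is negligible whenever $\|\nu\|_\infty\le1$ and $[[\nu]]_{AZ}=[[u]]_{AZ}$.
\end{lemma}
\begin{proof}
If $\rho$ is a slack and $|\eta|\le\rho$, then $\|[[u\pm\eta]]_{AZ}\|\le1$. So (1) implies (2). The function in (3) is a slack, so (2) implies (3).

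Assume (3), and let $u$ be equivalent to $\nu=(\nu_1+\nu_2)/2$ with $\|\nu_j\|_\infty\le1$. Then $|\nu_1-\nu_2|^2\le8(1-|\nu|)$. By the Cauchy--Schwarz inequality $|\nu_1-\nu_2|$ is negligible, so $[[\nu_1]]_{AZ}=[[\nu_2]]_{AZ}$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T2}.}
Let $u=\mu/k$. For $|e|=1$ put $p=1-\re u\bar e$, so that $|u-e|^2\le2p$. When $e=e_\vp$ we have $\iint p|\vp|=\delta(\vp)$. Expanding the squares gives, for $0<s<1$,
\begin{equation}\label{D}
D(su,e)\le\frac1{K_s}+\frac{2sp}{1-s^2},\qquad D(su,-e)\le K_s-2sp .
\end{equation}

\emph{Case 1. $[[u]]_{AZ}$ is extreme.} Let $\tau$ lie on a geodesic from $[[0]]$ to $[[\mu]]$, with $h(\tau)=t\in(0,k)$. Define $r$ by $K_rK_t=K_k$. By \eqref{rep}, $\tau$ has a representative $\sigma$ with $d_H(\sigma,ku)\le d_H(0,r)$ a.e.

For $|a|\le r$ we have $|a+re|^2\le2r^2+2r\re a\bar e$, and therefore
\[
D(a,e)\le\frac{1+r^2-2\re a\bar e}{1-r^2}\le K_r-|a+re|^2 .
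\]
The ratio $D(a,e)/D(a',e)$ is invariant under automorphisms of the disk. Moving $0$ to $ku$ gives
\[
D(\sigma,e)\le K_rD(ku,e)-c|\sigma-a^*|^2 .
\]
Here $a^*$ is reached by going from $ku$ a distance $d_H(0,r)$ directly away from $e$. It depends smoothly on $(u,e)$ and equals $te$ when $u=e$. Thus $|a^*-tu|\le C|u-e|$, and \eqref{D} yields
\[
D(\sigma,e)\le1/K_t+Cp-c|\sigma-tu|^2 .
\]
By \eqref{I}, a positive multiple of $|\sigma-tu|^2$ is a slack. So $|\sigma-tu|$ is negligible. By Lemma \ref{negl}, so is the modulus of the coefficient of $f^\sigma\circ(f^{tu})^{-1}$. Applying \eqref{II} to this map gives $\tau=[[tu]]$. Hence the geodesic is unique.

\emph{Case 2. $[[u]]_{AZ}$ is not extreme.} There are a slack $\rho\le1$ and a differential $\eta$ with $|\eta|\le\rho$ and $[[\eta]]_{AZ}\ne0$. Choose $b\in(0,1)$ such that $D(\cdot,e)$ is $1/b$-Lipschitz on $\{|a|\le1/2\}$. For $0<t<k/6$ put
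\[
\sigma_s=t(u+b\rho u+s\eta),\qquad0\le s\le b/2 .
\]
By \eqref{D}, $D(\sigma_s,-e)\le K_t-2t(p-\rho)$. As $\rho$ is a slack, \eqref{II} gives $h([[\sigma_s]])\le t$. By the Schwarz lemma,
\[
d_H(\sigma_0,ku)\le d_H(t+tb\rho,k)\le d_H(t,k)-tb\rho .
\]
Also $d_H(\sigma_s,\sigma_0)\le tb\rho$. Hence $d_{AT}([[\sigma_s]],[[\mu]])\le d_H(t,k)$.

The triangle inequality forces equality in both distance bounds. So $[[\sigma_s]]$ lies on a geodesic from $[[0]]$ to $[[\mu]]$, and different points $[[\sigma_s]]$ lie on different geodesics. For small $t$, \eqref{var} shows that the continuous path $s\mapsto[[\sigma_s]]$ is not constant. Its image therefore has the cardinality of the continuum.\qed

\section{From a unique geodesic to a weight}\label{S4}

In this section $\|u\|_\infty\le1$ and $[[u]]_{AZ}$ is extreme. We find one $\Phi\in Q(S)$ whose argument describes $u$ near infinity, and we build the weight from its modulus.

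\begin{lemma}\label{reich}
Let $v$ be a limit of $u$ along an essential sequence with discrete limit group. For every $B\subset X$ of positive area,
\[
\inf\Big\{\delta_v(\vp):\ \vp\in Q(X),\ \iint_B|\vp|=1\Big\}=0 .
\]
Consequently $|v|=1$ a.e., and the lifts of $u$ tend to $v$ locally in measure.
\end{lemma}
\begin{proof}
Suppose $\delta_v(\vp)\ge\ep\iint_B|\vp|$ on $Q(X)$. We may assume that $B$ lies in a small disk. Lift it to $\de$, and let $B_n$ be its image in $S$ under the $n$th covering. Take disjoint hyperbolic balls $U_n\supset B_n$ about $x_n$ with radii tending to $\infty$. Put
\[
\ep_n=\sup\Big\{\ep\iint_{B_n}|\vp|-\delta(\vp;U_n):\ \vp\in Q(S),\ \iint_{U_n}|\vp|\le1\Big\}.
\]
The lifts of any competitors $\vp_n$ subconverge to some $\vp\in Q(X)$. Since the integrand is nonnegative, $\delta_v(\vp)\le\liminf\delta(\vp_n;U_n)$. Hence $\ep_n\to0$. Summing over $n$ shows that $\ep\sum1_{B_n}$ is a slack. It is not negligible by Lemma \ref{negl}(3), a contradiction.

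Taking $B=\{|v|\le1-\ep\}$ shows that $|v|=1$. Weak convergence of functions bounded by $1$ to a unimodular limit is strong in $L^2_{\rm loc}$.
\end{proof}

\begin{lemma}\label{collar}
Write $u$ in the coordinate $\xi$ on the collar of $\gamma$. There are unimodular constants $e_\gamma$ such that the mean of $|u-e_\gamma|$ over the collar tends to $0$ as $T_\gamma\to\infty$.
\end{lemma}
\begin{proof}
Take distinct collars $C_n$ with $T_n\to\infty$. Let $m_n$ be the mean of $u$ over $A_n=\{\sqrt{T_n}<t<2T_n-\sqrt{T_n}\}$. If $\vp=f\,d\xi^2$ and $f_0$ is the constant term of the Laurent series of $f$, then $\iint_{A_n}|f-f_0|\le Ce^{-\sqrt{T_n}}\iint_{C_n}|\vp|$. Hence
\[
\delta(\vp;A_n)\ge(1-|m_n|)\iint_{A_n}|\vp|-Ce^{-\sqrt{T_n}}\iint_{C_n}|\vp| .
\]
So $\sum(1-|m_n|)1_{A_n}$ is a slack, and is negligible. Lemma \ref{negl}(3), applied to points on the core geodesics, gives $|m_n|\to1$. The mean of $|u-m_n/|m_n||^2$ over $A_n$ is at most $2(1-|m_n|)$, and the lemma follows.
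\end{proof}

Fix $z_0\in S_0$. Let $q(z)-1$ be the distance from $z_0$ to $z$ when only hyperbolic length inside $S_0$ is counted. Then $q$ is $1$-Lipschitz for $d$, is constant on each cylinder, and tends to $\infty$ in $S_0$.

\begin{lemma}\label{Phi}
There are $\Phi\in Q(S)$ and a bounded weight $b$, constant on each cylinder and integrable over $S_0$, such that

\emph{(1)} $\delta(\Phi;B_g(z,1))\le Cb(z)$ for all $z\in S$;

\emph{(2)} $b(x_n)=o\big(\sup_{B_g(x_n,2)}|\Phi|_g\big)$ along every essential sequence in $S_0$.
\end{lemma}
\begin{proof}
Let $Y$ be a maximal $1$-separated subset of $(S_0,d_g)$. For $y\in Y$, let $\Omega_y$ be the union of $B_y=B_g(y,1)$ and the cylinders that it meets. These sets cover $S$ with bounded overlap. Write $x\sim y$ if $d_g(\Omega_x,\Omega_y)\le1$. This makes $Y$ a connected graph of bounded degree, and $|q(x)-q(y)|\le C$ when $x\sim y$.

Put $N(F)=\iint_\de|F|\,(1+d(0,\cdot))$. Since $q(y)\le q(x)+d(x,z)+C$ for $z\in\Omega_y$,
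\begin{equation}\label{mom}
\sum_yq(y)\,\delta(\Theta_xF;\Omega_y)\le C\big(q(x)\delta(\Theta_xF)+N(F)\big).
\end{equation}
For $x\in Y$ let $m(x)$ be the infimum of $\delta(\Theta_xF)$ over all $F\in Q(\de)$ with
\[
N(F)\le q(x)^{1/2},\qquad\iint_{B_x}|\Theta_xF|\ge1 .
\]

We claim that $m(x_n)\to0$ along essential sequences in $Y$. Let $B$ be a small disk about the basepoint of $X$, and let $\Theta$ be the Poincar\'e operator of $G$. By Lemma \ref{reich} and density, for each $\ep>0$ some polynomial $F$ satisfies $\iint_B|\Theta F|>1$ and $\delta_v(\Theta F)<\ep$. The lifts of $\Theta_{x_n}F$ tend to $\Theta F$ locally uniformly, and $\iint_Su\,\Theta_{x_n}F\to\iint_\de vF$. Moreover $\limsup\|\Theta_{x_n}F\|\le\|\Theta F\|$ by duality, since weak$^*$ limits of $\Gamma_{x_n}$-invariant Beltrami differentials are $G$-invariant. As $N(F)<\infty$ and $q(x_n)\to\infty$, the claim follows.

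Choose a competitor $\vp_x=\Theta_xF$ with $\delta(\vp_x)\le m(x)+q(x)^{-1/2}$, and put
\[
\vartheta(x)=\frac{\kappa}{m(x)+q(x)^{-1/2}},\qquad A(x,y)=\vartheta(x)\delta(\vp_x;\Omega_y)+\kappa1_{x\sim y}.
\]
If there is no competitor, take $\vp_x=0$ and $\vartheta(x)=0$. For a small constant $\kappa>0$, \eqref{mom} gives $\sum_yA(x,y)q(y)\le q(x)/2$. Also $\vartheta(x)\|\vp_x\|\le q(x)$. Fix $y_0\in Y$ and let $b_y=\sum_{j\ge0}A^j(y_0,y)$. Then
\[
b_y>0,\qquad\sum_yb_yq(y)<\infty,\qquad b_y\ge\sum_xb_xA(x,y).
\]
In particular $b_y\ge\kappa b_x$ when $x\sim y$. The series $\Phi=\sum_xb_x\vartheta(x)\vp_x$ converges in $Q(S)$, and $\delta(\Phi;\Omega_y)\le b_y$ by sublinearity. Furthermore,
\[
\re\iint_{B_y}u\Phi=\sum_xb_x\vartheta(x)\Big(\iint_{B_y}|\vp_x|-\delta(\vp_x;B_y)\Big)\ge(\vartheta(y)-1)b_y .
\]
Since $\vartheta\to\infty$ along essential sequences, $b(z)=\max\{b_y:z\in\Omega_y\}$ has the required properties.
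\end{proof}

\begin{lemma}\label{harnack}
The function $W(z)=\max\big(b(z),\sup_{B_g(z,2)}|\Phi|_g\big)$ is a weight. The oscillation of $\log W$ on a collar is $o(T)$ as $T\to\infty$.
\end{lemma}
\begin{proof}
Let $W_n=\max(W,1/n)$, and let $N_n$ be the supremum of $|\log W_n(z)-\log W_n(z')|$ over $d_g(z,z')\le1$. It is finite because $W$ is bounded. Suppose that $W$ is not a weight, so that $N_n\to\infty$.

For an arbitrary sequence $z_n\in S$, put $a_n=\max(b(z_n),1/n)$ and
\[
U_n=N_n^{-1}\big(\log\max(|\Phi|_g,a_n)-\log W_n(z_n)\big).
\]
These functions are uniformly bounded above on $B_g(z_n,R)$ for each $R$, and have supremum $0$ on $B_g(z_n,2)$. In a chart where $\Phi=f_n\,d\zeta^2$, replacing $|\Phi|_g$ by $|f_n|$ changes $U_n$ by $O(1/N_n)$ and makes it subharmonic. We use this version in charts.

By the compactness theorem for subharmonic functions \cite[\S3.2]{Ho}, $U_n$ subconverges in $L^1_{\rm loc}$ to a subharmonic function $U$ on the limit of $(S,g,z_n)$. In charts, $\nabla U_n\to\nabla U$ in $L^1_{\rm loc}$. We show that $U$ is always constant. By Hartogs' lemma, the suprema of $U_n$ over balls then tend to this constant. So $\log W_n$ oscillates by $o(N_n)$ on $B_g(z_n,2)$ for every choice of $z_n$, contrary to the definition of $N_n$.

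\emph{Claim. If $u$ tends locally in measure to a unimodular $v$, then $U$ is constant.}

In a chart put $h_n=f_n/\max(|f_n|,a_n)$. Then $|h_n|\le1$ and $\bar\partial h_n=-N_nh_n\bar\partial U_n$. So $h_n\bar\partial U_n\to0$ as distributions. Let
\[
m=\lim N_n^{-1}\log(a_n/W_n(z_n))\in[-\infty,0].
\]
On $\{U=m\}$ we have $\nabla U=0$ a.e. On $\{U>m\}$ we have $|f_n|/a_n\to\infty$ in measure, and Lemma \ref{Phi}(1) gives $uh_n\to1$ in measure there. Thus $h_n\bar\partial U_n\to\bar v\,\bar\partial U$ in $L^1_{\rm loc}$. Hence $\bar\partial U=0$, which proves the claim.

On a cylinder, the function $M_n(t)=\max_\theta\log\max(|\Phi|_g,b,1/n)$ is convex. In a cusp it is bounded above, hence nonincreasing. In collars with $T\to\infty$, Lemma \ref{collar} provides points $t_n\in[T/2,3T/2]$ at which the claim applies, so the slope of $M_n$ at $t_n$ is $o(N_n)$. There are now four cases.

\emph{Case 1.} If $z_n$ is bounded, then $U=0$, since $b$ is locally bounded below.

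\emph{Case 2.} If $z_n$ is essential and $d_g(z_n,S_0)$ is bounded, use Lemma \ref{reich} and the claim.

\emph{Case 3.} Suppose the limit is the thrice-punctured sphere. By convexity, the inward slope of $M_n$ is at most $o(N_n)$ at bounded depth in each adjacent cylinder. So $U$ is bounded above, and hence constant.

\emph{Case 4.} Suppose $d_g(z_n,S_0)\to\infty$. By Cases 1--3, the slope of $M_n$ is $o(N_n)$ at distance $1$ from each boundary circle of the cylinder containing $z_n$. By convexity, and monotonicity in a cusp, it is $o(N_n)$ at all deeper points. So $U$ is bounded above on the infinite cylinder, and hence constant.

Thus $W$ is a weight. On a collar write $\Phi=f\,d\xi^2$, let $f_0$ be the constant term, and put $a=\max(|f_0|,b)$. Then $W\ge ca$ on the collar. Suppose that $\iint_A|u-e_\gamma|\le\ep$ on a band $A=\{|t-t_1|\le3\}$. For $z$ on the circle $t=t_1$,
\[
W(z)\le Cb+C\iint_A|f|\le Cb+C\Big(\delta(\Phi;A)+|f_0|+\ep\sup_A|f|\Big)\le Ca+C\ep W(z).
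\]
For a fixed small $\ep$ this gives $W(z)\le Ca$. By Lemma \ref{collar}, every point of the collar is within distance $o(T)$ of such a circle. The second assertion follows.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T1}(1).}
Suppose that two distinct points are joined by fewer than a continuum of geodesics. The existence of a uniformly recurrent weight is a quasiconformal invariant, so we may take one of them as the basepoint. Theorem \ref{T2} then gives an extreme $[[u]]_{AZ}$, and the lemmas above apply.

Put $w=W$ on $S_0$. In a cusp let $w$ be constant, equal to a value of $W$ on the boundary. In a collar let $\log w$ be linear in $t$ on $[0,T]$ and on $[T,2T]$. At each end let $w$ take a boundary value of $W$, and at $t=T$ let it equal
\[
w_\gamma=T^{-1}\inf_{\rm collar}W .
\]
By Lemma \ref{harnack}, the slopes of $\log w$ are bounded and tend to $0$ as $T\to\infty$. So $w$ is a weight. We verify \eqref{R}.

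\emph{Step 1. The elementary limits.} On an infinite cylinder or a thrice-punctured sphere the limit weight is bounded, so the limit is recurrent. On $S$ itself use $\chi=\min(1,\max(0,R-q))$. Its energy tends to $0$ as $R\to\infty$, because $W$ is integrable over $S_0$. Its support is compact apart from finitely many cusps. There $w$ is constant, and $\chi$ can be cut off at arbitrarily small cost.

\emph{Step 2. Essential limits are recurrent for $W$.} Let $x_n\in S_0$ be essential. By Lemmas \ref{Phi} and \ref{harnack}, $\Phi/W(x_n)$ tends to a holomorphic $\Psi\ne0$ on $X$, and $v=e_\Psi$. The limit of $W/W(x_n)$ is the weight $W_\infty(z)=\sup_{B_g(z,2)}|\Psi|_g$.

In charts about the points $z\in X$, the functions $\Psi/W_\infty(z)$ therefore form a normal family with no zero limit. So we can perturb a net in $X$ to a net $\{z_i\}$ with the following property. Neighbouring points $z_i,z_j$ are joined by a path of bounded length, on whose $c$-neighbourhood $V_{ij}$ we have $|\Psi|_g\ge cW_\infty(z_i)$. The sets $V_{ij}$ have bounded overlap.

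Let $\vp=f\Psi\in Q(X)$, so that $\delta_v(\vp)=\iint(|f|-\re f)|\Psi|$. The function $|f|-\re f$ is subharmonic on $V_{ij}$. On the $c/2$-neighbourhood of the path it is thus at most $2\ep^2$, for any $\ep>0$ with
\[
\ep^2\ge C\delta_v(\vp;V_{ij})/W_\infty(z_i).
\]
There $\re f\ge-\ep^2$, so $F=\sqrt{f+2\ep^2}$ is holomorphic. It satisfies $|\im F|\le\ep$ and $\big||F|-|f|^{1/2}\big|\le2\ep$. Hence $|\nabla F|\le C\ep$ on the $c/4$-neighbourhood. With $\chi_i=|f(z_i)|^{1/2}$ we obtain
\[
\sum_{\text{neighbours}}W_\infty(z_i)|\chi_i-\chi_j|^2\le C\delta_v(\vp),\qquad\sum_iW_\infty(z_i)\chi_i^2\le C\|\vp\| .
\]
The second inequality is the mean value inequality.

Apply Lemma \ref{reich} to the $c/4$-disk about one point $z_1$. It gives differentials $\vp$ with $\delta_v(\vp)\to0$, and the gradient bound keeps $\chi_1$ away from $0$. As the second sum is finite, truncation to a large finite set changes the first sum arbitrarily little. Dividing by $\chi_1$ and interpolating with a partition of unity shows that $(X,W_\infty)$ is recurrent.

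\emph{Step 3. Passing from $W$ to $w$.} Let $\chi$ be a test function from Step 2, and let $\chi_\pm$ be its means on the two unit end bands of a collar of $X$. With all weights normalized as in the limit, the Cauchy--Schwarz inequality gives
\[
w_\gamma|\chi_+-\chi_-|^2\le C\iint_{\rm collar}W_\infty|\nabla\chi|^2 .
\]
Interpolate from $\chi$ to $\chi_\pm$ across the end bands. Keep these values up to the central unit band, and pass linearly from one to the other across it. In a cusp, interpolate to the mean and then descend very slowly to $0$. By the Poincar\'e inequality, the new energy for the limit of $w$ is at most $C\iint W_\infty|\nabla\chi|^2$, plus an arbitrarily small term.

So every limit is recurrent, and $w$ is uniformly recurrent.\qed

\section{From a weight to a unique geodesic}\label{S5}

In this section $w$ is a uniformly recurrent weight.

\begin{lemma}\label{slow}
For every $\ep>0$ there is $C_\ep$ such that
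\[
|\log w(x)-\log w(y)|\le\ep\,d_g(x,y)+C_\ep\qquad(x,y\in S).
\]
\end{lemma}
\begin{proof}
Take points $z_0,\dots,z_m$ at unit spacing on a shortest $g$-path, and choose $j$ minimizing $\log w(z_j)-\ep j$. Suppose $m-j\ge R+2$, and let $\chi$ be admissible for $(z_j,R)$. Its means on the balls $B_g(z_i,1)$, $j\le i\le m$, go from $1$ to $0$. The Poincar\'e and Cauchy--Schwarz inequalities give
\[
1\le C\capa_w(z_j,R)\sum_{i\ge j}\frac1{w(z_i)}\le\frac{C}{1-e^{-\ep}}\,\frac{\capa_w(z_j,R)}{w(z_j)} .
\]
This is false for a large $R=R(\ep)$. So $m-j<R+2$, and
$\log w(z_m)\le\log w(z_j)+C_\ep\le\log w(z_0)+\ep m+C_\ep$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T1}(2).}
We construct a surface $S'$, quasiconformally equivalent to $S$, and a holomorphic quadratic differential $\Phi$ on it such that $[[e_\Phi]]_{AZ}$ is extreme.

\emph{Step 1. Cutting.} Cut $S$ along its short geodesics, and prolong each half collar $0<t\le T$ to the cylinder $t>0$. Call the resulting surfaces \emph{pieces} and the new punctures \emph{nodes}. For a piece $P$ put $P_0=P\cap S_0$. For a puncture $p$, let $w_p$ be a value of $w$ on its circle $t=0$.

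Continue $\lambda|_{P_0}$ into each puncture by the metric $a|d\xi|/(t+t_0)$ that makes the junction $C^1$. Since short geodesics have length at most $\ell_0/2$, we have $1\le a^2\le4/3$. The resulting metric is complete, with curvature between $-1$ and $-3/4$. By the Ahlfors--Schwarz lemma it is uniformly comparable to the hyperbolic metric of $P$. Hence the closed geodesics of all pieces have lengths bounded below. Also $d_g\le Cd_P$ on $P_0$, where $d_P$ is the hyperbolic distance of $P$.

By Lemma \ref{slow} we may replace $w$ by the comparable weight $\inf_yw(y)e^{\ep d_g(\cdot,y)}$. So assume that $\log w$ is $\ep$-Lipschitz, with $\ep\le1/2$ so small that $w(z')\le w(z)e^{d_P(z,z')/2}$ on $P_0$. A uniformly separated set $\{\zeta_j\}$ in the universal cover of $P$ has $O(e^R)$ points in a ball of radius $R$. Therefore
\begin{equation}\label{sum}
\sum_{d(z,\zeta_j)\ge R}w(\zeta_j)e^{-2d(z,\zeta_j)}\le Ce^{-R/2}w(z),\qquad R\ge0,
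\end{equation}
whenever $z$ and the $\zeta_j$ lie over a fixed neighbourhood of $P_0$. Here $w$ is evaluated at nearest points of $P_0$.

\emph{Step 2. Differentials on the pieces.} Call an annulus \emph{odd} for a quadratic differential if the differential has no zero and no single-valued square root on it. All annuli below are uniformly bi-Lipschitz to a fixed one. We first choose $\Psi_P$, with at most simple poles at the punctures and with $|\Psi_P|_g\le Cw$ on $P_0$.

Suppose $\dim Q(P)\ge2$. The pointed pieces $(P,x)$ of this kind, with $x\in P_0$, form a relatively compact family. No geodesic is pinched in a limit, so every limit also has $\dim Q\ge2$. It thus has an integrable differential with a simple zero, namely $\vp_1-s\vp_2$ for a suitable regular value $s$ of $\vp_1/\vp_2$.

By density of polynomials and compactness, we can choose for each $x\in P_0$ a polynomial $F_x$, from a fixed finite set, with the following property. Its Poincar\'e series $\Theta_xF_x$ on $P$ has modulus at least $c$ on an odd annulus at bounded distance from $x$. Let $Z$ be a maximal $R$-separated subset of $(P_0,d_P)$, and put
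\[
\Psi_P=\sum_{x\in Z}w(x)\Theta_xF_x .
\]
The hyperbolic norm of $F_x\,dz^2$ is $O(e^{-2d(0,z)})$, so \eqref{sum} gives $|\Psi_P|_g\le Cw$ on $P_0$. For a large fixed $R$, it also shows that the term of $x\in Z$ dominates on the annulus of $x$. This annulus is then odd for $\Psi_P$, and $|\Psi_P|_g\ge cw(x)$ on it.

If $\dim Q(P)=1$, take a generator whose norm is a value of $w$ on $P_0$. These pieces also form a relatively compact family. On a four-punctured sphere the generator has four simple poles and no zeros, so the band $0<t<1$ at a puncture is odd. If $P$ is a thrice-punctured sphere, put $\Psi_P=0$.

Next we add double poles. For a node $p$, let $E_p$ be the Eisenstein series of weight four, that is, the sum of the pullbacks of $-4\pi^2dz^2$ over the cosets of the stabilizer $\langle z\mapsto z+1\rangle$ of $p$ in the half-plane model. It is asymptotic to $d\xi^2$ at $p$ and has at most simple poles elsewhere. Its terms correspond to the standard horodisks over $p$, which lie a definite distance apart. Over $P_0$, the term of a horodisk $\mathcal H$ has norm $O(e^{-2d(z,\mathcal H)})$.

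Fix a large $\Lambda$ and a small $\kappa>0$. For each short geodesic choose an integer power $c_\gamma$ of $\Lambda$ with
\[
\kappa\Lambda^{-5}\le c_\gamma T_\gamma^2\Big/\inf_{\rm collar}w\le\kappa .
\]
There are at least five choices. So we can give different values to distinct geodesics that bound a common thrice-punctured piece. Put
\[
\Phi_P=\Psi_P+\sum_pc_{\gamma(p)}E_p ,
\]
where $\gamma(p)$ is the geodesic of the node $p$. Apply \eqref{sum} to the points of the horodisks nearest to $z$. It shows that the added sum is $O(\kappa w)$ near $P_0$, so the odd annuli and lower bounds persist. By the Schwarz lemma in the variable $e^{-\xi}$,
\begin{equation}\label{node}
\Phi_P=\big(c_\gamma+O(w_pe^{-t})\big)\,d\xi^2
\end{equation}
at each node. The same holds, with $c_\gamma=0$, in the cusps of $S$.

Call $P$ a \emph{handle} if it is a once-punctured torus, or a thrice-punctured sphere two of whose nodes come from the same geodesic. On any other thrice-punctured piece, one $c_\gamma$ exceeds the others by a factor of at least $\Lambda$. Then $\Phi_P/c_\gamma$ is close on $P_0$ to $dz^2/(z(z-1))$, with that node placed at $\infty$. So a band around another puncture is odd. We have obtained the following.

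(A) If $P$ is not a handle, every point of $P_0$ is at bounded distance from an odd annulus of $\Phi_P$.

(B) On $P_0$ we have $|\Phi_P|_g\le Cw$. Within bounded distance of each $x\in P_0$, $|\Phi_P|_g$ reaches $cw(x)$, unless $P$ is a thrice-punctured sphere. In that case it reaches $\max c_\gamma$.

\emph{Step 3. Gluing.} Put $t_p=\log(w_p/c_\gamma)+C$ with $C$ large. Then $t_p\le C'T_\gamma$, and $t_p=o(T_\gamma)$ as $T_\gamma\to\infty$ by Lemma \ref{slow}. By \eqref{node}, on $t\ge t_p$ there is a conformal coordinate $\xi'$, uniformly $C^1$-close to $\xi$, in which $\Phi_P=c_\gamma\,d\xi'^2$.

Fix a large $L$. Truncate the two node cylinders of $\gamma$ at $\re\xi'=LT_\gamma$, and identify them by $\xi'\mapsto2LT_\gamma-\xi'$. This gives a surface $S'$ with a holomorphic quadratic differential $\Phi$, and all the odd annuli are retained. There is a $g$-bi-Lipschitz map $S\to S'$ that is the identity off the collars and stretches each collar by about $L$. It is quasiconformal, and it carries $w$ to a uniformly recurrent weight, still called $w$.

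From now on $\lambda$ is the hyperbolic metric of $S'$. It again satisfies \eqref{lam}. The upper bound follows from the Schwarz lemma. The lower bound follows from Ahlfors' lemma, using the metric of Step 1 and, on each glued cylinder, the larger of the two cusp metrics. Now (B), \eqref{node} and the choice of $c_\gamma$ give
\begin{equation}\label{up}
|\Phi|\le Cw\lambda^2\quad\text{on }S' .
\end{equation}

\emph{Step 4. Limits.} Put $u=e_\Phi$. Let $\|\nu\|_\infty\le1$ and $[[\nu]]_{AZ}=[[u]]_{AZ}$, and let $\nu_\infty$ be a limit of $\nu$ along an essential sequence $x_n$ in $S'$. We shall show that $|\nu_\infty|=1$ a.e.

First, positive multiples of the lifts of $\Phi$ tend to a $G$-invariant $\Psi\ne0$. If $G$ is not discrete, a hyperbolic ball of fixed radius about $x_n$ eventually lies where $t\ge cT_\gamma>t_p$. There $|\Phi|/\lambda^2\asymp c_\gamma T_\gamma^2$, so we obtain $0\ne\Psi\in Q(G)$.

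If $G$ is discrete, we may take $x_n\in S_0$, and $\Phi/w(x_n)$ has a nonzero limit by (B). Indeed, if the $x_n$ lie in thrice-punctured pieces, then some adjacent $T_\gamma$ stays bounded, since the sequence is essential. As $c_\gamma/w_p\to0$ when $T_\gamma\to\infty$, \eqref{node} shows that $\Psi$ has at most simple poles at the cusps of $X$. In particular $\Psi\in Q(G)$ if $X$ has finite area.

Thus $u$ has the limit $v=e_\Psi$, and $\beta=\nu_\infty-v$ annihilates $Q(\de)$ by Lemma \ref{triv}. When $\Psi\in Q(G)$ we get $\iint\nu_\infty\Psi=\iint|\Psi|$, which forces $\beta=0$.

\emph{Step 5. Limits of infinite area.} Here $X$ inherits (A), \eqref{lam} and \eqref{up}. By \eqref{R} it is recurrent for the limit weight, again written $w$.

The Cauchy transform $V$ of $\beta$ solves $V_{\bar z}=\beta$ and vanishes on $\partial\de$. These conditions determine it, so it descends to a vector field on $X$. The bound $|V(0)|\le2\|\beta\|_\infty$ and M\"obius invariance give $\lambda|V|\le C$. Hence $f=V\sqrt\Psi$ is a function on $X$, defined up to sign and locally in $W^{1,2}$, with
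\[
|f|^2\le Cw,\qquad|f_{\bar z}|^2=|\beta|^2|\Psi| .
\]

Each handle in $X$, with its internal collar or cusps, is attached to the rest by a single collar. Remove all these handles and their attaching collars, except for the unit band of each collar next to the rest of $X$. Call the remainder $X^*$. For a single-valued Lipschitz function $\chi$ we have
\begin{equation}\label{hardy}
\iint_{X^*}|\chi f|^2\lambda^2\le C\iint_X|\nabla(\chi f)|^2 .
\end{equation}
To see this, note that $\chi f$ changes sign around an odd annulus. So its $L^2$ norm there is bounded by that of its gradient. By (A) and the Poincar\'e inequality for $|\chi f|$, the bound extends to a unit neighbourhood of the thick part of $X^*$. It extends to half collars and cusps by \eqref{lam} and Hardy's inequality
\[
\int_0^T\frac{y^2\,dt}{(1+t)^2}\le C\int_0^1y^2\,dt+C\int_0^Ty'^2\,dt,\qquad1\le T\le\infty .
\]

By recurrence there are real test functions $\chi$ with $\mathcal E=\iint w|\nabla\chi|^2\to0$. Interpolating to the mean across the retained unit bands, we make $\chi$ constant on each component of $X\setminus X^*$. This multiplies $\mathcal E$ by at most a constant, and $\chi\to1$ in $L^2_{\rm loc}$. The function $\chi$ may now be a nonzero constant in finitely many cusps. This causes no boundary terms below, since $f$ and $V\Psi$ decay exponentially in $t$ there.

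Put $I=\iint\chi^2|\beta|^2|\Psi|$. Stokes' theorem on the double cover defined by $\sqrt\Psi$ gives
\[
\iint|\nabla(\chi f)|^2=4\iint|(\chi f)_{\bar z}|^2\le C(I+\mathcal E).
\]
From $|v+\beta|\le1$ we get $|\beta|^2|\Psi|\le-2\re\beta\Psi$. Integrating by parts and using \eqref{up} and \eqref{hardy}, we find
\[
I\le4\re\iint\chi\chi_{\bar z}V\Psi\le C\,\mathcal E^{1/2}\Big(\iint_{X^*}|\chi f|^2\lambda^2\Big)^{1/2}\le C\sqrt{\mathcal E(I+\mathcal E)} .
\]
So $I\le C\mathcal E\to0$, and again $\beta=0$.

In all cases $|\nu_\infty|=1$, so the limit of $1-|\nu|$ is zero. By Lemmas \ref{negl} and \ref{ext}, $[[u]]_{AZ}$ is extreme, and in particular has norm $1$. For $0<k<1$, \eqref{I} and \eqref{D} then give $h([[ku]])=k$. By Theorem \ref{T2}, exactly one geodesic joins $[[0]]$ to $[[ku]]$ in $AT(S')$, which is isometric to $AT(S)$.\qed

\section{Examples}\label{S6}

The following obstruction involves only unweighted Dirichlet integrals.

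\begin{lemma}\label{obst}
Suppose $S$ carries a uniformly recurrent weight. For every $\ep>0$ there is $R$ with the following property. If $E\subset S$ is measurable and $x\in E$, then some $y\in E\cap B_g(x,R)$ has a function $\chi$, admissible for $(y,R)$, with $\iint_E|\nabla\chi|^2<\ep$.
\end{lemma}
\begin{proof}
Choose $R_0$ with $\capa_w(\cdot,R_0)<e^{-2}\ep w$. Let $y$ minimize $\log w+d_g(x,\cdot)/R_0$ on $E$, up to an error of $1$. By Lemma \ref{slow} such a point exists, and $d_g(x,y)$ is bounded independently of $E$ and $x$. On $E\cap B_g(y,R_0)$ we have $w\ge e^{-2}w(y)$, and the lemma follows.
\end{proof}

\noindent\textbf{Proof of Corollary \ref{C1}.}
Suppose a uniformly recurrent weight exists. Apply Lemma \ref{obst} with $E=S$, at a point of sufficiently large injectivity radius. Then $\chi$ lifts to a compactly supported function on $\de$, equal to $1$ on a disk of fixed radius, with Dirichlet integral less than $\ep$. This is impossible for small $\ep$, so Theorem \ref{T1}(1) applies.\qed

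\medskip\noindent\textbf{Proof of Corollary \ref{C2}.}
If a puncture loop has infinite order in $H$, then $S$ contains a horodisk and Corollary \ref{C1} applies. Otherwise choose $\ell_0$ so small that $S$ has no short geodesic. Then $S_0$ is connected and $H$ acts on it cocompactly. By the usual discretization of the Dirichlet integral \cite{Ka}, $S_0$ with free boundary is recurrent exactly when a Cayley graph of $H$ is. By Varopoulos' theorem (see \cite{Wo}), an infinite finitely generated group is recurrent exactly when it is virtually $\mathbb Z$ or $\mathbb Z^2$.

In the recurrent case $S$ is recurrent too. Its only $g$-limits are $S$ and possibly the cylinder, so $w=1$ is uniformly recurrent. In the transient case, $\iint_{S_0}|\nabla\chi|^2$ is bounded below over all admissible functions centred in $S_0$. Lemma \ref{obst} with $E=S_0$ then excludes every weight.\qed

\medskip\noindent\emph{Example 1.} The domains $\mathbb C\setminus\mathbb Z$ and $\mathbb C\setminus(\mathbb Z+i\mathbb Z)$ are both parabolic. The first contains a horodisk, so geodesics in its asymptotic Teichm\"uller space are never unique. The second is a $\mathbb Z^2$-cover of a once-punctured torus, so unique geodesics exist.

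\medskip\noindent\emph{Example 2.} Glue pairs of pants along the trivalent tree. If all cuffs have the same length, the surface is roughly isometric to the tree, and Lemma \ref{obst} shows that geodesics are never unique.

Now give the cuffs of generation $n$ length $1/n$, so that their collars have $T\asymp n$. Put $w=3^{-n}$ on the thick part of generation $n$, and let $\log w$ be linear along the collars. A cutoff at generation $n$ has energy $O((2/3)^n)$. The limits at infinity are cylinders and thrice-punctured spheres with constant weight. So $w$ is uniformly recurrent, and unique geodesics exist. This surface is not parabolic, since $\sum n2^{-n}<\infty$. Hence constant weights do not suffice in Theorem \ref{T1}.

\section{Geodesics in the tangent space}

In a normed space, the segment from $0$ to a unit vector $v$ is the only geodesic between its endpoints if $v$ is extreme. Otherwise $v\pm\eta$ lie in the unit ball for some $\eta\ne0$, and all the points $(v+s\eta)/2$, $-1\le s\le1$, are midpoints. Sections \ref{S4} and \ref{S5} therefore also prove the following.

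\begin{theorem}
If $S$ carries no uniformly recurrent weight, then the closed unit ball of $AZ(S)$ has no extreme point, and any two distinct points of $AZ(S)$ are joined by infinitely many geodesics. If $S$ carries such a weight, both conclusions fail for some surface $S'$ quasiconformally equivalent to $S$. One can take $S'=S$ when the lengths of the closed geodesics of $S$ are bounded below.
\end{theorem}

\end{document}
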